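\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\PP}{\mathbb P}
\newcommand{\result}[1]{\[\fbox{\parbox{12.5cm}{\em #1}}\]}

\title{Minimum Areas in Two-Parameter\\ Calabi-Yau Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the quantum-corrected K\"ahler form over the whole moduli space of the octic in $\PP^4_{\{2,2,2,1,1\}}$, and of an infinite family of similar fibrations. Up to a Weyl reflection we find $J_1\geq0$, $J_2>0$ and $J_1+J_2\geq\frac12\cot\pi\alpha_1$, where $\alpha_1$ is the smallest hypergeometric exponent of the fibre. The bounds are sharp, and they prove the non-negative area conjecture of Aspinwall, Greene and Morrison for these models. Given the standard monodromies, we also show that unrestricted analytic continuation can put the K\"ahler form of any threefold in any open cone.
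\end{abstract}

\section{Introduction}\label{s:intro}

String theory measures the size of a Calabi-Yau space $X$ by the complexified K\"ahler form $B+iJ$, which mirror symmetry expresses as a ratio of periods. Analytic continuation attaches a value of $J$ to theories far from any large radius limit, and one may ask which values occur. For the quintic $J$ is at least $\frac12\cot\frac\pi5$ \cite{CDGP}, in units where $4\pi^2\alpha'=1$. After examining limit points of larger moduli spaces, Aspinwall, Greene and Morrison conjectured that every theory has non-negative areas with respect to some smooth birational model of $X$ \cite{AGM}.

The standard test with two parameters is the octic in $\PP^4_{\{2,2,2,1,1\}}$ \cite{CDFKM}. Aspinwall's lectures \cite{lect} give the bound $J_1\geq0$ for the curves in its exceptional divisor and stress that these curves can shrink to zero size (see also \cite{GK}). The underlying calculation \cite{mind} re-expands the periods about other limit points, using cuts which retain only some of the $\theta$-angles.

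Most later work on the question with several moduli has been numerical. The two-parameter mirror maps were followed into the non-geometric phases in \cite{BKSW}. Recently Apruzzi and Martucci \cite{AM} have argued that $J$ must at least stay in the effective cone. They prove bounds for models with one modulus and test four models with two moduli numerically. The analytic continuation of one-variable mirror maps was also studied in \cite{KR}. We know of no published proof of either conjecture over the whole of a compact two-parameter moduli space of this kind.

We give such a proof here for a family of fibrations over $\PP^1$ which contains four threefolds and infinitely many spaces of higher dimension. To each is attached a number $h$, equal to $\frac12$ for the octic. On the branch reached by radial continuation we obtain the following.
\begin{enumerate}
\item Everywhere $J_2>0$ and $J_1+J_2>0$, and the larger of the two is at least $h$. Up to the Weyl reflection, the closed convex hull of the values of $J$ is exactly the region $J_1\geq0$, $J_2\geq0$, $J_1+J_2\geq h$.
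\item On an explicit region containing the Calabi-Yau and orbifold phases both quantities are at least $h$. Thus curves in the fibre keep a minimum area there.
\item The bound $J_1\geq0$ holds without any reflection on a smaller explicit region. It fails at some points outside, where for the octic $J_1$ approaches $-\frac12(\sqrt2-1)$.
\end{enumerate}

In section \ref{s:models} we describe the models and fix the branch. In section \ref{s:fibre} we write the periods of the fibre as integrals against positive measures, and in section \ref{s:periods} we use this to continue the periods of $X$. The bounds are proved in section \ref{s:areas}, where we also treat a model in which the reflection is replaced by a flop. Section \ref{s:general} shows, for a general threefold, what happens if the branch is left free. Section \ref{s:conc} lists what remains open.

\section{The Models}\label{s:models}

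\subsection{Generalities}

Take a complete intersection of degrees $2\nu_1,\ldots,2\nu_c$ in the weighted projective space with weights $2w_1,\ldots,2w_N,1,1$, where $\sum\nu_k=1+\sum w_i$. Let $X$ be its blow-up along the $\mathbb Z_2$ singularities. We allow any degrees $\nu_k\geq2$ when all $w_i=1$, and also the case $w=(1,1,3)$, $\nu=6$. We assume that the dimension $d=N+1-c$ is at least 3.

The space $X$ is fibred over $\PP^1$. Write $J=J_1D_1+J_2D_2$, where $D_1$ is the fibre and $D_2$ is the class of weight 2. The K\"ahler cone is $J_1,J_2>0$. The exceptional divisor is $E=D_2-2D_1$, and $J_1$ is the area of the curves which rule it. The area of a curve of degree one in the fibre is $J_2$.

Gauss's multiplication formula gives
\begin{equation}
\frac{\prod_k\Gamma(1+\nu_k\sigma)}{\Gamma(1+\sigma)\prod_i\Gamma(1+w_i\sigma)}=C^\sigma A(\sigma),\qquad
A(\sigma)=\prod_{j=1}^d\frac{\Gamma(\alpha_j+\sigma)}{\Gamma(\alpha_j)\Gamma(1+\sigma)},
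\end{equation}
with $C>0$ and $0<\alpha_1\leq\ldots\leq\alpha_d<1$. The exponents are symmetric under $\alpha\to1-\alpha$. Since $d\geq3$ it follows that $\alpha_1\leq\alpha_2\leq\frac12$. We put
\begin{equation}
h=\tfrac12\cot\pi\alpha_1\geq0.
\end{equation}
The threefolds in the family are the following K3 fibrations, called $X_m^{[1,1]}$, $m\leq4$, in \cite{DPS}.
\[
\begin{array}{|c|c|c|c|}\hline
\mbox{weights}&\mbox{degrees}&\alpha_j&h\\\hline
6,2,2,1,1&12&1/6,\ 1/2,\ 5/6&\sqrt3/2\\
2,2,2,1,1&8&1/4,\ 1/2,\ 3/4&1/2\\
2,2,2,2,1,1&4,6&1/3,\ 1/2,\ 2/3&\sqrt3/6\\
2,2,2,2,2,1,1&4,4,4&1/2,\ 1/2,\ 1/2&0\\\hline
\end{array}
\]

Let $z_1,z_2$ be the coordinates of the linear $\sigma$-model and put $u=Cz_2$. The periods we need come from the usual series \cite{HKTY}
\begin{equation}\label{eq:series}
\varpi(\rho)=\sum_{m,n\geq0}
\frac{A(n+\rho_2)\,\Gamma(1+n+\rho_2)\;z_1^{m+\rho_1}u^{n+\rho_2}}
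{\Gamma(1+m+\rho_1)^2\,\Gamma(1+n+\rho_2-2m-2\rho_1)}.
\end{equation}
With $\varpi_0=\varpi(0)$ and $\varpi_l=\partial\varpi/\partial\rho_l(0)$, the mirror map is
\begin{equation}
(B+iJ)_l=\frac{\varpi_l}{2\pi i\,\varpi_0}.
\end{equation}
We take this as the definition of $J$. For the octic it gives the expansions $q_1=z_1+2z_1^2+48z_1z_2+\ldots$ and $q_2=z_2-z_1z_2+104z_2^2+\ldots$ of \cite{lect}.

\subsection{The principal branch}

Introduce
\begin{equation}
\lambda_\pm=u(1\pm2\sqrt{z_1}),
\end{equation}
and let $I$ be the straight segment from $\lambda_-$ to $\lambda_+$. The unordered pair $\{\lambda_+,\lambda_-\}$ labels a point of the moduli space. It remains a good label in the orbifold limit, where $z_1\to\infty$ with $z_1z_2^2$ fixed. The conifold locus is $\lambda_\pm=1$, and the other singular locus, $z_1=\frac14$, is $\lambda_+\lambda_-=0$. The boundary $z_1=0$ is $\lambda_+=\lambda_-$, which we exclude throughout. The two remaining limit points lie at infinity.

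Starting near $z_1=z_2=0$, continue first in $z_1$ along a ray, with $z_2$ very small, and then in $z_2$ along a ray. We call the result the {\em principal branch}. Its cuts are where $0\in I$ and where $\lambda_+$ or $\lambda_-$ lies in $[1,\infty)$. Their complement is dense in the moduli space.

\section{The Fibre}\label{s:fibre}

The first two periods of the fibre are
\begin{equation}
F(\lambda)=\sum_{n\geq0}A(n)\lambda^n,\qquad
K(\lambda)=-\frac\partial{\partial\sigma}\sum_{n\geq0}A(n+\sigma)\lambda^{n+\sigma}\Big|_{\sigma=0}.
\end{equation}
The \mbox{$j$th} factor of $A(\sigma)$ is the mean of $s^\sigma$ under the probability measure $\pi^{-1}\sin(\pi\alpha_j)\,s^{\alpha_j-1}(1-s)^{-\alpha_j}ds$ on $[0,1]$. Let $\mu_j$ be the distribution of the product of independent variables having these laws for the exponents $\alpha_j,\ldots,\alpha_d$. Then $A(\sigma)=\int s^\sigma d\mu_1$. Summing the series gives
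\begin{align}
F(\lambda)&=\int\frac{d\mu_1(s)}{1-s\lambda}=\int_1^\infty\frac{f(x)\,dx}{x-\lambda}=\int\frac{d\mu_2(s)}{(1-s\lambda)^{\alpha_1}},\label{eq:F}\\
K(\lambda)&=-\int\frac{\log s\lambda}{1-s\lambda}\,d\mu_1(s)=\int_{-\infty}^0\frac{F(x)\,dx}{\lambda-x},\label{eq:K}
\end{align}
where $f$ is positive and continuous on $(1,\infty)$. In the last step we used
\begin{equation}\label{eq:log}
-\frac{\log s\lambda}{1-s\lambda}=\int_0^\infty\frac{dy}{(1+y)(y+s\lambda)}.
\end{equation}
Representations such as (\ref{eq:F}) are well known; see \cite{KP}.

The hypergeometric equation for $F$ has exponents $0,1,\ldots,d-2$ and $\frac d2-1>0$ at $\lambda=1$, and exponents $\alpha_j>0$ at infinity. Hence $F$ is bounded on the plane cut along $[1,\infty)$ and is continuous up to each side of the cut.

We need a positive representation for one more period. In the upper half-plane define
\begin{equation}\label{eq:Phidef}
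\Phi=K+\pi(i-2h)F.
\end{equation}
On the negative axis this is $\Phi(-y)=-\int(\log sy+2\pi h)(1+sy)^{-1}d\mu_1$. For $0<\sigma<\alpha_1$ the Mellin transform of $F(-y)$ is $\pi A(-\sigma)/\sin\pi\sigma$, and that of $\Phi(-y)$ is
\begin{align}
\int_0^\infty y^{\sigma-1}\Phi(-y)\,dy&=\frac{\pi^2A(-\sigma)}{\sin\pi\sigma}\,(\cot\pi\sigma-\cot\pi\alpha_1)\label{eq:Mellin}\\
&=\frac{\Gamma(\sigma)\Gamma(1-\alpha_1)}{\Gamma(1-\alpha_1+\sigma)}\cdot
\frac{\Gamma(\sigma)\Gamma(\alpha_2-\sigma)}{\Gamma(\alpha_2)}\int s^{-\sigma}d\mu_3.\nonumber
\end{align}
The second line follows by writing the difference of cotangents as $\sin\pi(\alpha_1-\sigma)/(\sin\pi\sigma\sin\pi\alpha_1)$ and using the reflection formula. The two fractions in it are beta integrals. Comparing Mellin transforms, we find
\begin{equation}\label{eq:Phi}
\Phi(\lambda)=\int d\mu_3(s)\int_0^1\frac{v^{\alpha_2-1}(1-v)^{-\alpha_1}}{(v-s\lambda)^{\alpha_2}}\,dv
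=\int_0^\infty\frac{g(x)\,dx}{x-\lambda},\qquad g\geq0.
\end{equation}
The last form comes from $(y-\lambda)^{-\beta}=\pi^{-1}\sin\pi\beta\int_y^\infty(x-y)^{-\beta}(x-\lambda)^{-1}dx$. It continues $\Phi$ to the plane cut along $[0,\infty)$.

Since $\alpha_1\leq\alpha_2\leq\frac12$, equations (\ref{eq:F}) and (\ref{eq:Phi}) show that
\begin{equation}\label{eq:quad}
\Img\lambda>0\quad\Longrightarrow\quad 0<\arg F(\lambda)<\frac\pi2,\qquad0<\arg\Phi(\lambda)<\frac\pi2 .
\end{equation}

The behaviour at infinity is read off from the first pole of the Mellin transforms. If $\alpha_1$ occurs $p$ times, $F$ is asymptotic to a positive multiple of $(-\lambda)^{-\alpha_1}\log^{p-1}(-\lambda)$. The pole of (\ref{eq:Mellin}) has order one less, so $\Phi(-y)/F(-y)\to0$ as $y\to\infty$.

\section{The Periods}\label{s:periods}

\subsection{Averages over a segment}

For a function $G$ on $I$ put
\begin{equation}
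\av G=\frac1\pi\int_0^\pi G\bigl(u(1+2\sqrt{z_1}\cos\theta)\bigr)\,d\theta
=\frac1\pi\int_{\lambda_-}^{\lambda_+}\frac{G(\lambda)\,d\lambda}{\sqrt{(\lambda_+-\lambda)(\lambda-\lambda_-)}}.
\end{equation}
This is an average with positive weights. For real $x$ to the right of $I$,
\begin{equation}\label{eq:kappa}
\av{(x-\lambda)^{-1}}=\kappa(x),\qquad\kappa(x)=\frac1{\sqrt{x-\lambda_+}\sqrt{x-\lambda_-}},
\end{equation}
and elsewhere we define $\kappa$ by this formula with principal square roots.

Suppose first that $0<\lambda_-<\lambda_+<1$. We claim that
\begin{equation}\label{eq:av}
\varpi_0=\av F,\qquad-\varpi_2=\av K,\qquad
-\varpi_1=Y\equiv2\int_0^{\lambda_-}\frac{F(\lambda)\,d\lambda}{\sqrt{(\lambda_+-\lambda)(\lambda_--\lambda)}}.
\end{equation}
Integrating fibre periods over the base in this way is a standard device \cite{Billo,DPS}. The first two formulae follow from the binomial theorem, since at $\rho_1=0$ the sum over $m$ in (\ref{eq:series}) is $A(n+\rho_2)\av{\lambda^{n+\rho_2}}$.

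For the third, the coefficient of $A(n)u^n$ in $Y$ is
\[
y_n(z_1)=2\int_0^{1-2\sqrt{z_1}}\frac{v^n\,dv}{\sqrt{(1-v)^2-4z_1}}.
\]
Exchanging the order of integration and using the duplication formula gives
\[
\int_0^{1/4}z^{\sigma-1}y_n(z)\,dz=\frac{n!\,\Gamma(\sigma)^2}{\Gamma(n+1+2\sigma)}.
\]
Invert this transform and close the contour to the left. The residue at $\sigma=-m$ is minus the $\rho_1$-derivative of the corresponding term in (\ref{eq:series}), which proves the claim.

\subsection{Continuation}

Write $\lambda_+=a^2$, $\lambda_-=b^2$, $R_a=\sqrt{1-sa^2}$ and $R_b=\sqrt{1-sb^2}$. From (\ref{eq:F}) and (\ref{eq:kappa}),
\begin{equation}\label{eq:w0}
\varpi_0=\int\frac{d\mu_1(s)}{R_aR_b}=\int_1^\infty f(x)\kappa(x)\,dx.
\end{equation}
The other two periods follow from the identity
\[
\frac{d}{dy}\log\frac{R_b\sqrt{y+sa^2}+R_a\sqrt{y+sb^2}}{\sqrt{1+y}}
=\frac{R_aR_b}{2(1+y)\sqrt{y+sa^2}\sqrt{y+sb^2}}.
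\]
Integration over $y>0$ gives the average of (\ref{eq:log}). Integration over $-sb^2<y<0$ gives the contribution of $(1-s\lambda)^{-1}$ to $\frac12Y$. Using $(aR_b+bR_a)(1+R_aR_b+sab)=(a+b)(R_a+R_b)$, the result is
\begin{gather}
-\varpi_2=Z(a,b),\qquad-\varpi_1-\varpi_2=Z(a,-b),\nonumber\\
Z(a,b)=-\int\frac{d\mu_1(s)}{R_aR_b}\,\log\frac{s(a+b)^2}{(1+R_aR_b+sab)^2}.\label{eq:Z}
\end{gather}

Let $P$ be the set of $(a,b)$ with $a^2,b^2\notin[1,\infty)$. On $P$ we can write $\sqrt s\,a=\sin\phi$ and $\sqrt s\,b=\sin\phi'$ with $|\Rea\phi|,|\Rea\phi'|<\frac\pi2$. Then $1+R_aR_b+sab=2\cos^2\frac12(\phi-\phi')$, and this cosine has positive real part. Hence $\varpi_0$ and $Z+2\varpi_0\log(a+b)$ are holomorphic on all of $P$.

Moreover $\varpi_0$ has no zeros on $P$. If $\lambda_\pm$ both lie in the closed upper half-plane, the argument of $1/R_aR_b$ lies in $[0,\pi)$ for every $s$. The lower half-plane is similar. If they lie in opposite half-planes, the argument lies in $(-\frac\pi2,\frac\pi2)$. In no case can the integral (\ref{eq:w0}) vanish.

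It follows that
\begin{equation}
\mathcal J(a,b)=\frac1{2\pi}\Rea\frac{Z(a,b)}{\varpi_0}
\end{equation}
is single-valued and pluriharmonic on $P$ away from $a+b=0$. It is unchanged by exchanging $a$ and $b$, by reversing the sign of both, and by complex conjugation. The areas are
\begin{equation}\label{eq:areas}
J_2=\mathcal J(a,b),\qquad J_1+J_2=\mathcal J(a,-b).
\end{equation}

The principal branch is $\Rea(b/a)>0$, which means that $a$ and $b$ are the end values of a continuous square root along $I$. Going once around $z_1=\frac14$ reverses the sign of $b$ and so acts as
\begin{equation}\label{eq:weyl}
(J_1,J_2)\mapsto(-J_1,\,J_1+J_2).
\end{equation}
This is the familiar Weyl reflection \cite{CDFKM,KMP}. The {\em unordered\/} pair $\{J_2,J_1+J_2\}$ depends only on $\lambda_\pm$.

We shall use three further formulae, valid on the indicated parts of $P$:
\begin{align}
Z(a,b)&=\int_{-\infty}^0\frac{F(x)\,dx}{\sqrt{\lambda_+-x}\sqrt{\lambda_--x}},&&\Rea a,\ \Rea b>0,\label{eq:right}\\
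Z(a,b)&=\int_0^\infty g(x)\kappa(x)\,dx+\pi(2h-i)\varpi_0,&&\Img a,\ \Img b>0,\label{eq:left}\\
Y&=\frac{2b}a\int_0^1\frac{F(vb^2)\,dv}{\sqrt{(1-v)(1-vb^2/a^2)}},&&|b|\leq|a|,\ b\neq\pm a.\label{eq:Y}
\end{align}
Here $Y=Z(a,-b)-Z(a,b)$. For small $a,b$ in the first quadrant these follow from (\ref{eq:av}), together with (\ref{eq:K}) for the first and (\ref{eq:Phidef}), (\ref{eq:Phi}) for the second. They extend by analytic continuation.

\section{Areas}\label{s:areas}

Pairs with $\lambda_\pm$ both non-real are dense, so it is enough to prove non-strict inequalities for these. There are two cases.

\subsection{Opposite half-planes}\label{ss:opp}

Let $\Img\lambda_+>0>\Img\lambda_-$, and take $a$ in the first quadrant and $b$ in the fourth. For real $x$ put
\[
\gamma_+(x)=-\arg(x-\lambda_+),\qquad\gamma_-(x)=\arg(x-\lambda_-).
\]
Both angles lie in $(0,\pi)$ and decrease with $x$, and $\arg\kappa=\frac12(\gamma_+-\gamma_-)$. Between any two points $x<x'$ each angle drops by an amount in $(0,\pi)$. The two drops therefore differ by less than $\pi$, and so
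\begin{equation}\label{eq:key}
\Rea\bigl(\kappa(x)\overline{\kappa(x')}\bigr)>0\qquad\mbox{for all real }x,x'.
\end{equation}

All three periods are now integrals of $\kappa$ against positive densities. Indeed $\sqrt{\lambda_\pm-x}=\pm i\sqrt{x-\lambda_\pm}$, so (\ref{eq:right}) reads $Z(a,b)=\int_{-\infty}^0F\kappa\,dx$, and (\ref{eq:left}) applies to $(a,-b)$. Combining these with (\ref{eq:w0}) and (\ref{eq:key}),
\begin{align}
2\pi|\varpi_0|^2\,\mathcal J(a,b)&=\int_{-\infty}^0dx\int_1^\infty dx'\,F(x)f(x')\Rea\bigl(\kappa(x)\overline{\kappa(x')}\bigr)>0,\label{eq:opp1}\\
2\pi|\varpi_0|^2\bigl(\mathcal J(a,-b)-h\bigr)&=\int_0^\infty dx\int_1^\infty dx'\,g(x)f(x')\Rea\bigl(\kappa(x)\overline{\kappa(x')}\bigr)>0.\label{eq:opp2}
\end{align}

\subsection{The same half-plane}\label{ss:same}

By conjugation we may take $\lambda_\pm$ in the upper half-plane, with $a,b$ in the first quadrant. Then $I$ lies in the upper half-plane as well, and
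\begin{equation}\label{eq:same}
J_2=h+\frac1{2\pi}\Rea\frac{\av\Phi}{\av F}\geq h,
\end{equation}
because by (\ref{eq:quad}) both averages lie in the first quadrant.

To bound $J_1+J_2$ we show that $J_1\geq0$. The argument works whenever $I$ misses $[0,\infty)$, so we give it in that generality. On the principal branch we may then take $\Img a,\Img b>0$. Given such a pair with $\lambda_\pm$ non-real, consider the family
\begin{equation}
\lambda_\pm(\zeta)=\Rea\lambda_\pm+\zeta\Img\lambda_\pm,\qquad\Img\zeta>0,
\end{equation}
which returns the given pair at $\zeta=i$. Each endpoint stays in its own half-plane. If the half-planes are opposite, the point at which $I$ crosses the real axis is independent of $\zeta$, and it is negative. Thus $I$ always misses $[0,\infty)$, and $J_1=\Rea(Y/\varpi_0)/2\pi$ is a harmonic function of $\zeta$.

First we control its growth. Let $\Lambda=\max|\lambda_\pm|$. The triangle with vertices $1$ and $1-\lambda_\pm$ misses $(-\infty,0]$, so the arguments of its points fill an interval of length less than $\pi$. The last form of (\ref{eq:F}) therefore writes $\av F$ as an average of numbers lying in a sector of angle $\frac\pi2$, each of modulus at least $(1+\Lambda)^{-1/2}$. Hence
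\begin{equation}\label{eq:low}
|\varpi_0|\geq(2+2\Lambda)^{-1/2}.
\end{equation}
Label the endpoints so that $|b|\leq|a|$. For $|w|\leq1$ and $0\leq v\leq1$ we have $|1-vw|\geq\max(1-v,\frac12|1-w|)$. Since $F$ is bounded, (\ref{eq:Y}) gives
\begin{equation}
|Y|\leq\mbox{const}\cdot\Bigl(1+\Bigl|\log|1-b^2/a^2|\Bigr|\Bigr).
\end{equation}
So $J_1$ is $O(|\zeta|^{1/2}\log|\zeta|)$ at infinity and grows at most logarithmically at any finite point.

Next we find its sign for real $\zeta$. Omit the finitely many points $\zeta_j$ at which $|\lambda_+|=|\lambda_-|$ or $\lambda_+\lambda_-=0$. If both endpoints become positive, they approach the axis from the same side. After conjugating if necessary, we may therefore assume that any positive endpoint is approached from above. The integrals for $\varpi_0$ and $Y$ then converge to the same integrals with $F$ evaluated on the upper side of its cut. There $F$ lies in the closed first quadrant, and it is positive on the negative axis. There are three possibilities.
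\begin{enumerate}
\item Both endpoints are positive. Then $b/a>0$, so $Y$ and $\varpi_0$ both lie in the closed first quadrant and $\Rea(Y/\varpi_0)\geq0$.
\item Both are negative. Again $b/a>0$, and $Y$ and $\varpi_0$ are positive.
\item They have opposite signs. Write $\pi\varpi_0=M_-+M_+$, separating the negative and positive parts of $I$. Then $M_->0$. If $b^2<0$, equation (\ref{eq:Y}) gives $Y=2iM_-$. If $b^2>0$, it gives $Y=-2iM_+=2iM_--2\pi i\varpi_0$. Either way
\[
\Rea(Y/\varpi_0)=2M_-\Img\varpi_0/|\varpi_0|^2\geq0.
\]
\end{enumerate}

Now add to $J_1$ the positive harmonic function
\[
\epsilon\Rea(-i\zeta)^{3/4}+\epsilon\sum_j\Rea\bigl(-i(\zeta-\zeta_j)\bigr)^{-1/2}.
\]
The sum tends to $+\infty$ at infinity and at each $\zeta_j$, and is non-negative on the rest of the boundary. The minimum principle, followed by $\epsilon\to0$, shows that $J_1\geq0$.

In particular, when $\lambda_\pm$ lie in the same half-plane both $\mathcal J(a,b)$ and $\mathcal J(a,-b)$ are at least $h$. By continuity this remains so when an endpoint is real and less than 1.

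\subsection{The bounds}\label{ss:bounds}

We can now improve (\ref{eq:opp1}) when $I$ misses $[1,\infty)$. In the setting of section \ref{ss:opp}, this condition says that
\[
\delta=\arg(1-\lambda_-)-\arg(1-\lambda_+)<\pi.
\]
Consider the family $1-\lambda_\pm(\xi)=e^\xi(1-\lambda_\pm)$ on the strip
\[
-\arg(1-\lambda_-)\leq\Img\xi\leq-\arg(1-\lambda_+).
\]
Inside the strip the endpoints lie in opposite half-planes, so $\mathcal J(a,b)$ is harmonic and positive by (\ref{eq:opp1}). On each edge one endpoint is real and less than 1, while the other is non-real because $0<\delta<\pi$. Thus $\mathcal J(a,b)$ is continuous up to the edges and is at least $h$ on them. A harmonic function on a strip which is bounded below obeys the minimum principle, so $\mathcal J(a,b)\geq h$ throughout.

Finally, we have shown that $\mathcal J\geq0$ on its connected domain. Being pluriharmonic and non-constant, it is strictly positive. Collecting these results through (\ref{eq:areas}), we arrive at the main statement.

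\result{If $\lambda_\pm\notin[1,\infty)$ then $\varpi_0\neq0$, and on the principal branch
\[
J_2>0,\qquad J_1+J_2>0,\qquad\max(J_2,\,J_1+J_2)\geq h.
\]
If $I$ misses $[1,\infty)$, then $J_2\geq h$ and $J_1+J_2\geq h$.\\[1ex]
If $I$ misses $[0,\infty)$, then $J_1\geq0$ and $J_2\geq h$.}

Points on the cuts are also covered. When $0\in I$, either sign of $b$ may be used. A point with an endpoint in $(1,\infty)$ may be approached with both endpoints in the same half-plane. The limit of $J$ is finite by (\ref{eq:low}) and satisfies $J_1\geq0$, $J_2\geq h$.

Applying the monodromy (\ref{eq:weyl}) whenever $J_1<0$, we conclude that every nonsingular theory in the moduli space has a K\"ahler form on $X$ with
\begin{equation}\label{eq:main}
\boxed{J_1\geq0,\qquad J_2\geq0,\qquad J_1+J_2\geq h.}
\end{equation}
This is the conjecture of \cite{AGM} for these models, with the continuation specified explicitly. Even without the reflection, $J=(J_1+2J_2)D_1+J_2E$ is a positive combination of effective divisors, which is the prediction of \cite{AM}.

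The second condition in the main statement holds whenever $|\lambda_\pm|<1$. This includes the region in which the series for $\varpi_0$ converges, and hence the Calabi-Yau and orbifold phases.

The third condition has a simple meaning in the linear $\sigma$-model. Fix the angles $\theta_l=\arg z_l$, with $0<\theta_1<2\pi$, and let $|z_1|$ and $|z_2|$ vary freely. The segments $I$ then sweep out the half-plane $\Img(e^{-i(\theta_2+\theta_1/2)}\lambda)<0$. This misses $[0,\infty)$ exactly when
\begin{equation}
\sin(\theta_2+\tfrac12\theta_1)\leq0.
\end{equation}
For this half of the angles the entire phase diagram is free of singular theories and maps into the quadrant $J_1\geq0$, $J_2\geq h$. At $\theta_1=\pi$ we recover the range of angles kept in \cite{mind}.

\subsection{Sharpness}

Let us first see that the reflection is needed. Take $\lambda_\pm=\pm iR$, approached by segments passing to the right of the origin, so that $b/a=-i$. Put
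\[
M=\int_0^1\frac{F(iRv)\,dv}{\sqrt{1-v^2}}.
\]
Then $\pi\varpi_0=2\Rea M$, and (\ref{eq:Y}) gives $Y=-2i\overline M$. Hence
\begin{equation}
J_1=-\tfrac12\tan(\arg M),
\end{equation}
which is negative for every $R>0$ by (\ref{eq:quad}). Thus $J_1<0$ on an open subset of the principal branch which comes arbitrarily close to the orbifold limit point. As $R\to\infty$ we have $\arg M\to\frac12\pi\alpha_1$, so that $J_1\to-\frac12\tan\frac12\pi\alpha_1$. For the octic this is $-\frac12(\sqrt2-1)$. These points lie outside the cuts of \cite{mind}, so the two calculations are consistent.

Next we show that both corners of the region (\ref{eq:main}) are approached. Take $\lambda_-\to0$ and $\lambda_+=-y$, so that $J_1\to0$ and $J_2$ is given by (\ref{eq:same}). As $y\to\infty$, a bounded part of $I$ contributes $O(y^{-1/2})$ to $\av\Phi$. On the other hand $F(-x)\geq(1+x)^{-1/2}$, so $\av F$ is at least a constant times $y^{-1/2}\log y$. Since $\Phi/F\to0$ along the negative axis, $\av\Phi/\av F\to0$. Therefore $(J_1,J_2)\to(0,h)$.

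Now take $\lambda_\pm=x_0\pm i\epsilon$ with $x_0>1$, so that $\kappa(x)=|x-\lambda_+|^{-1}$. As $\epsilon\to0$ we have
\[
\varpi_0\sim2f(x_0)\log(1/\epsilon),\qquad\int g\kappa\,dx\sim2g(x_0)\log(1/\epsilon),
\]
while (\ref{eq:right}) stays bounded. Hence $J_2\to0$ and $J_1\to h+g(x_0)/2\pi f(x_0)$. On the upper side of the cut $\pi f=\Img F$, and by (\ref{eq:Phidef}) $g=\Rea F-2h\Img F$. The limit of $J_1$ is therefore $\frac12\cot\arg F(x_0+i0)$, which tends to $h$ as $x_0\to\infty$. So $(h,0)$ is approached as well.

Near the large radius limit either area can be sent to infinity with the other bounded. This establishes the following.

\result{The closed convex hull of the values taken by $J$ on the principal branch, after reflection, is exactly the region (\ref{eq:main}).}

\subsection{An example with a flop}

Suppose that all $w_i=1$. Let $X'$ be the complete intersection of bidegrees $(1,1)$, $(1,1)$ and $(0,\nu_k)$ in $\PP^1\times\PP^{N+2}$. For the octic this is a known alternative realization of $X$ \cite{DPS}. Write $J=J_1D_1+J_2D_2$ in terms of the two hyperplane classes.

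The first two equations say that a $2\times2$ matrix of linear forms has a kernel. Transposing the matrix gives a flop of $X'$, whose K\"ahler cone is spanned by $D_2$ and $D_2-D_1$. There are thus two smooth phases, and their K\"ahler cones, with their common wall, fill the region $J_2>0$, $J_1+J_2>0$.

The coefficient in the series (\ref{eq:series}) is now
\[
A(n)\left[\frac{\Gamma(1+m+n)}{\Gamma(1+m)\Gamma(1+n)}\right]^2,
\]
with $m,n$ shifted by $\rho$ as before. Put $a=\sqrt u/(1-\sqrt{z_1})$ and $b=\sqrt u/(1+\sqrt{z_1})$. Euler's transformation and the binomial theorem give
\[
u^\sigma{}_2F_1(1+\sigma,1+\sigma;1;z_1)
=\frac{u^\sigma\,{}_2F_1(-\sigma,-\sigma;1;z_1)}{(1-z_1)^{1+2\sigma}}
=\frac{\av{\lambda^\sigma}}{1-z_1},
\]
where the average is over the segment from $b^2$ to $a^2$. The coefficient of $A(n)u^n$ in $-\varpi_1$ is the inverse Mellin transform of $\Gamma(\sigma)^2\Gamma(1+n-\sigma)^2/n!^2$, namely
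\[
\int_0^\infty\frac{y^n\,dy}{[(1+y)(y+z_1)]^{n+1}}
=\frac2{1-z_1}\int_0^{b^2}\frac{(\lambda/u)^n\,d\lambda}{\sqrt{(a^2-\lambda)(b^2-\lambda)}}.
\]
Here we substituted $\lambda=uy/[(1+y)(y+z_1)]$.

So the periods of $X'$ are those of (\ref{eq:av}) divided by $1-z_1$, and (\ref{eq:areas}) holds unchanged. The sign of $b/a$ is now fixed by $z_1$, and reversing it sends $z_1$ to $1/z_1$. Continuing radially in $z_2$, for any $z_1$, we obtain the conjecture of \cite{AGM} with no reflection at all.

\result{For $X'$ the form $J$ always lies in the closed K\"ahler cone of one of the two smooth phases, and $\max(J_2,J_1+J_2)\geq h$.}

\section{More General Cases}\label{s:general}

In \cite{lect} the conjecture is stated with analytic continuation permitted but with no path prescribed. We now show that in this form it is true for a general threefold, and that it cannot then single out a topology.

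Let $X$ be a Calabi-Yau threefold with $h^{1,0}=h^{2,0}=0$. Write the periods of its mirror as $\Pi=(\Pi_0,\Pi_2,\Pi_4,\Pi_6)\in H^{\rm even}(X,\mathbb C)$, in a basis which is real for the integral structure, so that $B+iJ=t=\Pi_2/\Pi_0$. At a nonsingular point the Hodge-Riemann relations ensure that $\Pi$ is not a complex multiple of a real vector.

We assume that the monodromy group contains the two standard types of element. The first is the shift $T_L\Pi=e^L\Pi$, for $L\in H^2(X,\mathbb Z)$. The second is the conifold monodromy $S$, for which
\begin{equation}
S^{\pm1}:\quad\Pi_0\mapsto\Pi_0\pm\Sigma(\Pi),\quad\Pi_2\mapsto\Pi_2,\qquad\Sigma(\Pi)=\Pi_6+\tfrac1{24}c_2\cdot\Pi_2.
\end{equation}
These monodromies were computed for the quintic in \cite{CDGP} and for the octic in \cite{CDFKM}. In general they are predicted by Kontsevich's form of mirror symmetry; see \cite{Horja}. We shall also use the fact that $L^2\cdot v=0$ for all $L$ forces $v\in H^2(X,\mathbb C)$ to vanish, which follows from the hard Lefschetz theorem.

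First we find a branch on which $J$ is finite and nonzero. If $\Pi_0=0$, then
\[
\Sigma(T_L\Pi)=\Sigma(\Pi)+L\cdot\Pi_4+\tfrac12L^2\cdot\Pi_2
\]
cannot vanish for all $L$, since $\Pi\neq0$. Some $ST_L$ therefore makes $\Pi_0$ nonzero, and we normalize it to 1. If $t$ is real, then $\Img\Sigma(T_L\Pi)=\Img\Pi_6+L\cdot\Img\Pi_4$ is not identically zero, since $\Pi$ is not real. Choose an integral $L$ for which it is nonzero and $t+L\neq0$. After $ST_L$ the new value $(t+L)/(1+\Sigma(T_L\Pi))$ of $t$ is not real.

Now take any branch with $\Pi_0=1$ and $J\neq0$, and any integral $L$ with $L^3\neq0$. For large $n$, the element $S^{\pm1}T_{nL}$ replaces $t$ by
\begin{equation}
\frac{t+nL}{1\pm\left(\frac16n^3L^3+\frac12n^2L^2\cdot t+O(n)\right)}.
\end{equation}
Its imaginary part is
\begin{equation}\label{eq:RL}
\pm\frac6{n^3L^3}\bigl(\mathcal R_LJ+O(1/n)\bigr),\qquad\mathcal R_LJ=J-3\,\frac{L^2\cdot J}{L^3}\,L.
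\end{equation}

Let $\mathcal D$ be the closure, in the sphere of $H^2(X,\mathbb R)$, of the set of directions taken by $J$ on all branches. The linear map $\mathcal R_L$ is invertible, and by (\ref{eq:RL}) both $\mathcal R_L$ and $-\mathcal R_L$ carry $\mathcal D$ into itself. Since
\[
\mathcal R_L^kJ=J+\bigl((-2)^k-1\bigr)\frac{L^2\cdot J}{L^3}\,L,
\]
the set $\mathcal D$ contains $\pm L$ whenever $L^3\neq0$ and $L^2\cdot J\neq0$. These conditions exclude only a proper algebraic subset, so $\mathcal D$ is the whole sphere. Given an open cone, we may thus choose a branch on which $\mathcal R_LJ$ lies in it. One more application of (\ref{eq:RL}), with the appropriate sign and with $n$ large, gives the following.

\result{Assume the monodromies $T_L$ and $S$. For every nonsingular theory and every open cone in $H^2(X,\mathbb R)$, some analytic continuation puts $J$ in that cone and makes it as small as we please.}

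Taking the K\"ahler cone of any chosen birational model gives the conjecture in its unrestricted form. The same theory can equally be assigned to each of the other models, or be given areas which are all negative. Even the quintic has no minimum length in this sense. Statements about minimum areas must therefore refer to a particular branch, as those of section \ref{s:areas} do.

\section{Conclusions}\label{s:conc}

For the octic, the bound $J_1\geq0$ has been replaced by the full set of linear inequalities obeyed by the two areas on a branch which covers the whole moduli space. Either area may be made small, but not both, since their sum is at least $\frac12$. Among the threefolds we considered, only the one with $h=0$ has no such scale.

The proof rests on two facts. The periods $F$ and $\Phi$ of the fibre map a half-plane into a quadrant, and the phase of the kernel $\kappa$ varies by less than a right angle when the two branch points lie on opposite sides of the real axis. The second fact depends on there being exactly two square-root branch points. Our argument therefore does not apply as it stands to fibrations over other bases, or to the remaining K3 fibrations of \cite{DPS}. For a general Calabi-Yau space we have not proved the conjecture on any prescribed branch.

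A question also remains within our family. On the principal branch, $J_2$ can fall below $h$ only when $I$ crosses $[1,\infty)$, that is, when the ray in $z_2$ passes between the two conifold points. We do not know whether some other simple choice of cuts in this region gives $J_2\geq h$ everywhere.

\begin{thebibliography}{99}
\bibitem{CDGP} P. Candelas, X. de la Ossa, P. Green and L. Parkes, {\it A Pair of Calabi-Yau Manifolds as an Exactly Soluble Superconformal Theory}, Nucl. Phys. {\bf B359} (1991) 21.
\bibitem{AGM} P. S. Aspinwall, B. R. Greene and D. R. Morrison, {\it Measuring Small Distances in $N=2$ Sigma Models}, Nucl. Phys. {\bf B420} (1994) 184, hep-th/9311042.
\bibitem{CDFKM} P. Candelas, X. de la Ossa, A. Font, S. Katz and D. R. Morrison, {\it Mirror Symmetry for Two Parameter Models I}, Nucl. Phys. {\bf B416} (1994) 481, hep-th/9308083.
\bibitem{lect} P. S. Aspinwall, {\it The Moduli Space of $N=2$ Superconformal Field Theories}, hep-th/9412115.
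\bibitem{GK} B. R. Greene and Y. Kanter, {\it Small Volumes in Compactified String Theory}, hep-th/9612181.
\bibitem{mind} P. S. Aspinwall, {\it Minimum Distances in Non-Trivial String Target Spaces}, hep-th/9404060.
\bibitem{BKSW} R. Blumenhagen, D. Kl\"awer, L. Schlechter and F. Wolf, {\it The Refined Swampland Distance Conjecture in Calabi-Yau Moduli Spaces}, arXiv:1803.04989.
\bibitem{AM} F. Apruzzi and L. Martucci, {\it Wormholes as Detectors in the $\mathcal N=2$ Axiverse}, arXiv:2612.06443.
\bibitem{KR} C. Krattenthaler and T. Rivoal, {\it Analytic Properties of Mirror Maps}, arXiv:1102.5375.
\bibitem{DPS} C. Doran, B. Pioline and T. Schimannek, {\it Enumerative Geometry and Modularity in Two-Modulus K3-Fibered Calabi-Yau Threefolds}, arXiv:2408.02994.
\bibitem{HKTY} S. Hosono, A. Klemm, S. Theisen and S.-T. Yau, {\it Mirror Symmetry, Mirror Map and Applications to Complete Intersection Calabi-Yau Spaces}, Nucl. Phys. {\bf B433} (1995) 501, hep-th/9406055.
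\bibitem{KP} D. Karp and E. Prilepkina, {\it Hypergeometric Functions as Generalized Stieltjes Transforms}, arXiv:1112.5769.
\bibitem{Billo} M. Bill\'o et al., {\it The Rigid Limit in Special K\"ahler Geometry; From K3-Fibrations to Special Riemann Surfaces: A Detailed Case Study}, hep-th/9803228.
\bibitem{KMP} S. Katz, D. R. Morrison and M. R. Plesser, {\it Enhanced Gauge Symmetry in Type II String Theory}, hep-th/9601108.
\bibitem{Horja} R. P. Horja, {\it Hypergeometric Functions and Mirror Symmetry in Toric Varieties}, math/9912109.
\end{thebibliography}

\end{document}
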